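\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\title[Global existence and collision thresholds]{Global existence and collision thresholds\\ for nearly parallel vortex filaments without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein--Majda--Damodaran system for $N$ nearly parallel vortex filaments close to a rotating regular polygon. For general small perturbations, Kenig, Ponce and Vega proved global existence when $N\leq 3$, and Banica and Miot obtained a large but finite existence time for the square. We prove global existence and stability, without any symmetry assumption, for all $N\leq 7$, and also near every linearly stable relative equilibrium with positive circulations. For $N\geq 8$ we show that stability fails. We also find the exact energy threshold for collisions, both for symmetric perturbations of any polygon and for arbitrary perturbations of a ground state such as the square.
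\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large time behaviour of $N\geq 2$ vortex filaments that are almost parallel to the vertical axis in an incompressible fluid. At time $t$, the $j$-th filament meets the horizontal plane of height $\sigma\in\R$ at a point $\Psi_j(t,\sigma)\in\C$. In the model of R.~Klein, A.~Majda and K.~Damodaran \cite{KMD}, with core parameters equal to one, these points obey
\begin{equation}\label{syst}
i\dt \Psi_j+\Gamma_j\ds^2\Psi_j+\sum_{k\neq j}\Gamma_k\frac{\Psi_j-\Psi_k}{|\Psi_j-\Psi_k|^2}=0,\qquad 1\leq j\leq N.
\end{equation}
We take positive circulations $\Gamma_j$. For $z\in\C^N$ we write $z_{jk}=z_j-z_k$ and $d(z)=\min_{j\neq k}|z_{jk}|$. A solution is required to satisfy $\inf_\sigma d(\Psi(t,\sigma))>0$ at each time. A solution on $[0,T)$ \emph{collides} at time $T$ if $\Psi(t)$ converges uniformly as $t\to T$ and $d(\Psi(T,\sigma))=0$ for some $\sigma$.

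We begin with some facts on straight filaments, for which \eqref{syst} is the point vortex system. A \emph{relative equilibrium} is a configuration $X\in\C^N$ such that $e^{i\omega t}X$ is a solution for some $\omega>0$. It is a critical point of
\begin{equation}\label{def:W}
W(z)=\omega\sum_j\Gamma_j\big(|z_j|^2-|X_j|^2\big)-\sum_{j<k}\Gamma_j\Gamma_k\ln\frac{|z_{jk}|^2}{|X_{jk}|^2}.
\end{equation}
The basic example is the \emph{regular polygon}
$$\Gamma_j=1,\qquad X_j=\zeta^j,\qquad \zeta=e^{2i\pi/N},\qquad \omega=\frac{N-1}{2}.$$
As a system of point vortices it is stable exactly when $N\leq 7$, the heptagon being degenerate \cite{Ha,CS,KY}. The nonlinear stability proofs use $W$ as a Lyapunov function, see also \cite{Ro}.

For curved filaments, C.~Kenig, G.~Ponce and L.~Vega \cite{KPV} showed that perturbations of size $\eps$ in $H^1$ exist for a time of order $|\ln\eps|$, and globally for the pair and the equilateral triangle. Their argument rests on the energy
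$$\E(\Psi)=\frac12\sum_j\int|\ds\Psi_j|^2+\frac12\sum_{j<k}\int a\left(\frac{|\Psi_{jk}|^2}{|X_{jk}|^2}\right),\qquad a(x)=x-1-\ln x,$$
which is conserved in these two cases. It is not conserved for the square. V.~Banica and E.~Miot \cite[Theorem 1.2]{BM} controlled its growth. If $\Psi(0)=X+u$ and if $\E(\Psi(0))$, $\|u_1+u_3\|_{L^2}^2$ and $\|u_2+u_4\|_{L^2}^2$ are bounded by a small number $e$, their existence time is of order
$$\min\Big\{e^{-1/4}\big(\max_{j,k}\|u_{jk}\|_{L^2}\big)^{-1/2},\ e^{-1/3}\Big\}.$$
They obtained global solutions under symmetry assumptions: for parallelograms, and for small energy perturbations $\Psi=e^{i\omega t}\Phi X$ of any polygon, with $\Phi$ scalar \cite[Theorem 1.1]{BM}. In this last class, V.~Banica, E.~Faou and E.~Miot \cite{BFM} later constructed collisions with finite, possibly large, energy. We refer to \cite{BM2} for a survey, to \cite{LM} for periodic weak solutions and to \cite{GI,CGY} for travelling and standing waves. To our knowledge, global existence for general small perturbations has remained open for every $N\geq4$.

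\medskip

Our main result settles this question for all polygons that are stable as point vortices.

\begin{theorem}\label{thm:main}
Let $2\leq N\leq 7$ and let $X$ be the regular polygon. There exist $\eta,C>0$ with the following property. Let $\Psi_0\in H^1_{\rm loc}(\R)^N$ satisfy $\E(\Psi_0)\leq\eta$, and set $g_0=\frac1N\sum_j\Psi_{j,0}$. Then Syst.~\eqref{syst} has a unique global solution with initial datum $\Psi_0$ such that
$$\Psi_j-g_0-e^{i\omega t}(\Psi_{j,0}-g_0)\in C(\R,H^1(\R)),\qquad 1\leq j\leq N.$$
For all $t,\sigma\in\R$ and $j\neq k$,
\begin{equation}\label{ratio}
\left|\frac{|\Psi_{jk}(t,\sigma)|}{|X_{jk}|}-1\right|\leq
\begin{cases}C\,\E(\Psi_0)^{1/2}&\text{if }N\leq 6,\\ C\,\E(\Psi_0)^{1/3}&\text{if }N=7.\end{cases}
\end{equation}
If $N\leq 6$, then also $\E(\Psi(t))\leq C\E(\Psi_0)$ for all $t$. If $\Psi_0-X\in H^1$, then $\Psi-e^{i\omega t}X\in C(\R,H^1)$.
\end{theorem}

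For $N=4$ the existence time of \cite{BM} is therefore infinite, and the conditions on $u_1+u_3$ and $u_2+u_4$ can be dropped. All sufficiently small $H^1$ perturbations are covered.

The idea is to replace $\E$ by a conserved quantity. In the rotating frame $\Psi=e^{i\omega t}Z$, Syst.~\eqref{syst} reads
\begin{equation}\label{rot}
i\dt Z_j+\Gamma_j\ds^2Z_j=F_j(Z),\qquad F_j(z)=\omega z_j-\sum_{k\neq j}\frac{\Gamma_k}{\overline{z_{jk}}}=\frac1{\Gamma_j}\frac{\partial W}{\partial\bar z_j},
\end{equation}
and it preserves
$$\F(Z)=\frac12\int\big(|\ds Z|_\Gamma^2+W(Z)\big)\,d\sigma,\qquad |v|_\Gamma^2=\sum_j\Gamma_j^2|v_j|^2.$$
This is a combination of the renormalized Hamiltonian and angular momentum of \cite{KPV,BM}. Its density is not a sum of nonnegative pair interactions, but it is nonnegative near a local minimum of $W$, and this is enough. We set $\rho(z)=\min_{\theta}|z-e^{i\theta}X|$.

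\begin{theorem}\label{thm:gen}
Let $X$ be a relative equilibrium with positive circulations such that $W(z)>0$ whenever $\rho(z)$ is positive and small. There exists $\rho_0>0$ such that for every $\eps>0$ there is $\eta>0$ with the following property. If $Z_0\in H^1_{\rm loc}(\R)^N$ satisfies $\sup_\sigma\rho(Z_0)\leq\rho_0$ and $\F(Z_0)\leq\eta$, then \eqref{rot} has a unique global solution with $Z(0)=Z_0$ and $Z-Z_0\in C(\R,H^1)$. Moreover $\rho(Z(t,\sigma))\leq\eps$ for all $t,\sigma$.
\end{theorem}

\begin{remark}
G.~Roberts \cite{Ro} proved that a relative equilibrium of point vortices with positive circulations is linearly stable if and only if it is a minimum, nondegenerate modulo rotations, of the Hamiltonian on the ellipsoid $\sum\Gamma_j|z_j|^2=\sum\Gamma_j|X_j|^2$. For $z$ on this ellipsoid, $W(rz)=W(z)+a(r^2)\sum_{j<k}\Gamma_j\Gamma_k$. Hence Theorem \ref{thm:gen} applies to every linearly stable relative equilibrium with positive circulations.
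\end{remark}

In the second part of the paper we replace smallness assumptions by optimal ones. Consider first the symmetric solutions $\Psi=e^{i\omega t}\Phi X$ of \cite{BM}. Here $X$ is any regular polygon, with or without a central filament, rotating with speed $\omega>0$. The equation and its energy are
\begin{equation}\label{scalar}
i\dt\Phi+\ds^2\Phi=\omega\Big(\Phi-\frac1{\overline\Phi}\Big),\qquad E_\omega(\Phi)=\frac12\int|\ds\Phi|^2+\frac\omega2\int a(|\Phi|^2),
\end{equation}
and a collision is a zero of $\Phi$.

\begin{theorem}\label{thm:sym}
Let $\omega>0$ and
$$E_*=2\sqrt\omega\int_0^1\sqrt{r^2-1-2\ln r}\,dr\approx1.86\sqrt\omega.$$
i) If $\Phi_0\in H^1_{\rm loc}(\R)$ and $E_\omega(\Phi_0)<E_*$, then Eq.~\eqref{scalar} has a unique global solution with $\Phi(0)=\Phi_0$ and $\Phi-\Phi_0\in C(\R,H^1)$. Its modulus is bounded above and away from zero on $\R\times\R$.\\
ii) There is a nowhere vanishing $\Phi_0\in1+H^1(\R)$ with $E_\omega(\Phi_0)=E_*$ whose solution collides in finite time.
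\end{theorem}

Without symmetry the threshold is a geodesic distance. We call $X$ a \emph{ground state} if $W\geq0$ everywhere. Ground states exist for every choice of positive circulations, as one sees by minimizing \eqref{def:W}. We then set
$$\F_*=2\inf_\gamma\int_0^1\sqrt{W(\gamma)}\,|\gamma'|_\Gamma\,ds,$$
where $\gamma$ runs over the absolutely continuous paths with $\gamma(0)=X$, $d(\gamma)>0$ on $[0,1)$ and $d(\gamma(1))=0$.

\begin{theorem}\label{thm:ground}
Let $X$ be a ground state, for instance the regular polygon with $N\leq4$. Then $0<\F_*<\infty$, and the following holds for data $Z_0\in X+H^1(\R)^N$ with $d(Z_0)>0$ on $\R$.\\
i) If $\F(Z_0)<\F_*$, the solution of \eqref{rot} is global and $\inf_{t,\sigma}d(Z)>0$.\\
ii) For every $\eps>0$ there is such a datum with $\F(Z_0)<\F_*+\eps$ whose solution collides in finite time.
\end{theorem}

The last part shows that the restriction $N\leq7$ cannot be relaxed in Theorem \ref{thm:main}.

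\begin{theorem}\label{thm:unst}
Let $N\geq8$ and let $X$ be the regular polygon. Set $\beta=\frac12(\lfloor N^2/4\rfloor-N+1)$ and $\lambda=\sqrt{\beta^2-\omega^2}>0$. There is $\delta_0>0$ such that the following holds for all small $\eps>0$.\\
i) There is a datum with $\|Z_0-X\|_{H^1}\leq\eps$ whose solution exists up to the time $T=\lambda^{-1}(\ln\frac1\eps+\ln\ln\frac1\eps)$ and satisfies
$$\max_{j\neq k}\left|\frac{|Z_{jk}(T,0)|}{|X_{jk}|}-1\right|\geq\delta_0.$$
ii) There is a datum $Z_0\in X+H^1$ with $\|Z_0-X\|_{L^\infty}\leq\eps$ and $\F(Z_0)<0$ whose solution collides before time $\eps$.
\end{theorem}

\begin{remark}
Thus the polygon is stable if and only if $N\leq7$. Likewise, smallness in $L^\infty$ together with a small upper bound on $\F$ guarantees global existence if and only if $N\leq7$. The constant $\lambda^{-1}$ in i) is optimal, see \eqref{boot}. The data in ii) are not small in $H^1$, and their negative energy is stored away from the collision. We have not been able to decide whether arbitrarily small $H^1$ perturbations can collide when $N\geq8$.
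\end{remark}

Section \ref{sec:global} contains the proofs of Theorems \ref{thm:main} and \ref{thm:gen}. Theorems \ref{thm:sym} and \ref{thm:ground} are proved in Section \ref{sec:threshold}, and Theorem \ref{thm:unst} in Section \ref{sec:unst}. The letters $C$ and $c$ denote positive constants which may depend on $X$ and on the circulations.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}}\label{sec:global}

\subsection{Preliminary lemmas}
Let $S(t)$ act on the $j$-th component by $e^{it\Gamma_j\ds^2}$. If $\ds f\in L^2$, then $(S(t)-1)f$ is defined by applying the multipliers $(e^{-it\Gamma_j\xi^2}-1)/(i\xi)$ to $\ds f$, as in \cite{Ge,Zh,BM}. It is continuous in $t$ with values in $H^1$. If $\ds f\in H^1$, then
\begin{equation}\label{sqrt}
\|(S(t)-1)f\|_{H^1}\leq C|t|^{1/2}\|\ds f\|_{H^1}.
\end{equation}
We call $Z_0$ \emph{admissible} if
$$Z_0\in L^\infty,\quad \ds Z_0\in L^2,\quad \inf_\sigma d(Z_0)>0,\quad F(Z_0)\in L^2,\quad W(Z_0)\in L^1.$$
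Since $W(X)=0$ and $F(X)=0$, any $Z_0\in X+H^1$ without collision is admissible.

\begin{lemma}\label{lem:local}
For admissible $Z_0$, Syst.~\eqref{rot} has a unique maximal solution with $Z(0)=Z_0$ and $Z-Z_0\in C((T_-,T_+),H^1)$, and $\F(Z(t))$ is constant. If $T_+<\infty$, then $\inf_{[0,T_+)\times\R}d(Z)=0$, and similarly for $T_-$.
\end{lemma}

\begin{proof}
The equation for $w=Z-Z_0$ is
$$w(t)=(S(t)-1)Z_0-i\int_0^tS(t-s)F(Z_0+w(s))\,ds.$$
On $\{d\geq\delta\}$ the maps $F$ and $DF$ are Lipschitz and $DF$ is bounded. So $w\mapsto F(Z_0+w)$ is locally Lipschitz from the open set $\{w\in H^1:\inf d(Z_0+w)>0\}$ to $H^1$, which gives local existence and uniqueness. Moreover $\|F(Z_0+w)\|_{H^1}\leq C(\delta,Z_0)(1+\|w\|_{H^1})$ when $d(Z_0+w)\geq\delta$. If $T_+<\infty$ and $d(Z)\geq\delta$ on $[0,T_+)$, Gronwall's lemma bounds $w$ in $H^1$. Then $w(t)$ converges in $H^1$ as $t\to T_+$ and the solution extends, a contradiction.

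By Taylor's formula, $w\mapsto\int W(Z_0+w)$ is $C^1$ on the same open set, with gradient $(2\Gamma_jF_j(Z))_j\in H^1$. Since $w\in C(H^1)\cap C^1(H^{-1})$, regularization in time gives
$$\frac d{dt}\int W(Z)=2\sum_j\Gamma_j\re\int\dt Z_j\,\overline{F_j(Z)}=-2\sum_j\Gamma_j^2\im\int\ds F_j(Z)\,\overline{\ds Z_j}.$$
The $L^2$ identity for the linear equation satisfied by $\ds Z_j$ shows that $\frac d{dt}\int|\ds Z|_\Gamma^2$ is the opposite of this quantity.
\end{proof}

The next estimate is the classical Modica--Mortola inequality \cite{Mo}. See \cite{BGSS} for related bounds for the Gross--Pitaevskii energy.

\begin{lemma}\label{lem:MM}
If $f\in H^1_{\rm loc}(\R)$ and $E_\omega(f)<\infty$, then for all $\sigma$
$$2\sqrt\omega\,\Big|\int_1^{|f(\sigma)|}\sqrt{a(r^2)}\,dr\Big|\leq E_\omega(f).$$
\end{lemma}

\begin{proof}
We have $E_\omega(f)\geq\int\sqrt{\omega a(|f|^2)}\,\big|\ds|f|\big|$, and $|f|\to1$ along sequences tending to $\pm\infty$. Change variables on each side of $\sigma$.
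\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
Choose $\rho_0$ such that $d>0$ and $W>0$ on $\{0<\rho\leq2\rho_0\}$. For $\rho(z)\leq\rho_0$ and a fixed small $s>0$, Taylor's formula gives
$$0\leq W(z-s\nabla W(z))\leq W(z)-\frac s2|\nabla W(z)|^2.$$
Thus $|F|^2\leq CW$ on $\{\rho\leq\rho_0\}$, and $Z_0$ is admissible.

Let $\underline W(r)=\min_{\rho(z)=r}W(z)$ and $\underline\Gamma=\min_j\Gamma_j$. The function $D(t)=\sup_\sigma\rho(Z(t,\sigma))$ is continuous. Suppose that $D(t)\leq\rho_0$. As $W(Z(t))$ is integrable, $\rho(Z(t,\cdot))$ tends to zero along sequences tending to $\pm\infty$. As $\rho$ is $1$-Lipschitz, we get
\begin{equation}\label{trap}
\F(Z_0)=\F(Z(t))\geq\underline\Gamma\int\sqrt{W(Z)}\,|\ds Z|\,d\sigma\geq2\underline\Gamma\int_0^{D(t)}\sqrt{\underline W(r)}\,dr.
\end{equation}
Take $0<\eta<2\underline\Gamma\int_0^{\min(\eps,\rho_0)}\sqrt{\underline W}$. Then $D(t)\leq\rho_0$ implies $D(t)<\min(\eps,\rho_0)$. By continuity this bound holds on the whole interval of existence. So $d(Z)$ is bounded below, and Lemma \ref{lem:local} shows that the solution is global. \qed

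\subsection{The potential of the polygon}
Let $X$ be the regular polygon, with any $N\geq2$. We use the coordinates $b\in\C^N$ defined by
\begin{equation}\label{coord}
z_j=\zeta^j\Big(1+\sum_{m=0}^{N-1}b_m\zeta^{jm}\Big),
\end{equation}
where $b_{-m}$ means $b_{N-m}$ for $m\neq0$. The center of $z$ is $b_{N-1}$. We have
$$\frac{z_{jk}}{X_{jk}}=1+\sum_mb_mh_m,\qquad h_m=h_m(j,k)=\sum_{l=0}^m\zeta^{jl+k(m-l)},$$
and $h_{N-1}=0$ for $j\neq k$. Summing over all pairs $(j,k)$ and removing the diagonal gives
\begin{align}
\sum_{j<k}h_m\overline{h_{m'}}&=\frac N2(m+1)(N-m-1)\,\delta_{mm'},\label{sum1}\\
\sum_{j<k}h_{m_1}\cdots h_{m_n}&=\begin{cases}\frac N2\big(N\nu-\prod_i(m_i+1)\big)&\text{if }N\text{ divides }\sum m_i,\\0&\text{otherwise.}\end{cases}\label{sum2}
\end{align}
Here $\nu$ is the number of integer tuples with $0\leq l_i\leq m_i$ such that $N$ divides $\sum l_i$.

From \eqref{sum1} and $\sum_j|z_j|^2=N(|1+b_0|^2+\sum_{m\geq1}|b_m|^2)$ we obtain the exact identity
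\begin{equation}\label{exact}
W(z)=\sum_{j<k}a\left(\frac{|z_{jk}|^2}{|X_{jk}|^2}\right)-\frac N2\sum_{m=1}^{N-1}m(N-2-m)|b_m|^2.
\end{equation}
Expanding the logarithms in \eqref{def:W} and using \eqref{sum2}, we recover the known Hessian \cite{Ha}:
\begin{equation}\label{hess}
W(z)=N\sum_{m=0}^{N-1}\big(\omega|b_m|^2-\beta_m\re(b_mb_{-m})\big)+O(|b|^3),\qquad \beta_m=\frac{m(N-m)}2-\omega.
\end{equation}

The positivity in the next lemma is known from the point vortex theory \cite{CS,KY}. We include a proof of the quantitative form that we need.

\begin{lemma}\label{lem:coerc}
For small $\rho(z)$ we have $W(z)\geq c\rho(z)^2$ if $N\leq6$, and $W(z)\geq c\rho(z)^4$ if $N=7$.
\end{lemma}

\begin{proof}
Let $N\leq6$. After a rotation, $b$ is small and $b_0$ is real. The term $m=0$ of \eqref{hess} is then $2N\omega b_0^2$. For $m\neq0$ we have $0\leq\beta_m<\omega$, because $m(N-m)<2(N-1)$. Hence $W\geq c|b|^2\geq c\rho^2$.

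Let $N=7$. Write $z=re^{i\theta}\tilde z$, where the coordinates $b$ of $\tilde z$ satisfy $b_0=0$. Then
$$W(z)=21\,a\big(r^2(1+|b|^2)\big)+G(b),$$
$$G(b)=21\ln(1+|b|^2)-2\re\sum_{j<k}\log\Big(1+\sum_{m=1}^5b_mh_m\Big).$$
Here $\omega=3$ and $(\beta_1,\dots,\beta_6)=(0,2,3,3,2,0)$, so the quadratic part of $G$ is
$$21|b_1|^2+P,\qquad P=21|b_6|^2+21|b_4-\bar b_3|^2+7\big(3|b_2|^2+3|b_5|^2-4\re(b_2b_5)\big).$$
Give weight $1$ to $b_3$ and weight $2$ to $b_1,b_2,b_5,b_6$ and $b_4-\bar b_3$, and set
$$\varrho^4=|b_3|^4+|b_1|^2+|b_2|^2+|b_5|^2+|b_6|^2+|b_4-\bar b_3|^2.$$
We collect the other terms of weight at most $4$.

A cubic term of the logarithm must have two indices in $\{3,4\}$. By \eqref{sum2} only $(1,3,3)$ occurs. For it $\nu=2$, and the sum equals $\frac72(14-32)=-63$. The contribution to $G$ is $126\re(b_1b_3^2)$.

A quartic term must have all its indices in $\{3,4\}$, so only $(3,3,4,4)$ occurs. For it $\nu=2+2(1^2+2^2+3^2+4^2)=62$, and the sum equals $\frac72(434-400)=119$. The contribution to $G$ is $2\cdot\frac64\cdot119\,|b_3|^4=357|b_3|^4$, up to higher weight.

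Finally, $21\ln(1+|b|^2)$ contributes $-42|b_3|^4$. Altogether,
$$G(b)=21\big|b_1+3\bar b_3^{\,2}\big|^2+P+126|b_3|^4+O(\varrho^5)\geq c\varrho^4\geq c|b|^4.$$
Therefore $W(z)\geq c\big((r-1)^2+|b|^4\big)\geq c\rho(z)^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The center $g=\frac1N\sum_j\Psi_j$ solves the free Schr\"odinger equation, so $g=g_0+(e^{it\ds^2}-1)g_0$. The functions $Z_j=e^{-i\omega t}(\Psi_j-g)$ solve \eqref{rot}. Conversely, $\sum_jF_j(Z)=\omega\sum_jZ_j$, so \eqref{rot} preserves the condition $\sum_jZ_j=0$. It thus suffices to solve \eqref{rot} with $Z_{j,0}=\Psi_{j,0}-g_0$.

Lemma \ref{lem:MM}, applied to $\Psi_{jk,0}/X_{jk}$, shows that $|Z_{jk,0}|/|X_{jk}|$ is uniformly close to $1$ when $\eta$ is small. A centered configuration is determined by its mutual distances up to a rotation and a reflection. By compactness, each $Z_0(\sigma)$ is close to a rotation of $X$ or of $\overline X$. These two circles of configurations are disjoint or equal, so by continuity the same one occurs for all $\sigma$. Relabelling $j\mapsto N-j$ if necessary, which does not change $\E$, we get $\sup_\sigma\rho(Z_0)\leq\rho_0$.

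Since $b_{N-1}=0$ for $Z_0$, identity \eqref{exact} gives $\F(Z_0)\leq\E(\Psi_0)$. By Lemma \ref{lem:coerc}, Theorem \ref{thm:gen} applies and the solution is global. Inequality \eqref{trap} yields $D(t)^2\leq C\E(\Psi_0)$ for $N\leq6$ and $D(t)^3\leq C\E(\Psi_0)$ for $N=7$. This proves \eqref{ratio}. For $N\leq6$ we also have $a(|Z_{jk}|^2/|X_{jk}|^2)\leq C\rho(Z)^2\leq CW(Z)$, whence
$$\E(\Psi(t))\leq C\F(Z_0)+\frac N2\|\ds g_0\|_{L^2}^2\leq C\E(\Psi_0).$$
The last assertion holds because $g_0\in H^1$ when $\Psi_0-X\in H^1$. \qed

\section{Proof of Theorems \ref{thm:sym} and \ref{thm:ground}}\label{sec:threshold}

\subsection{Solutions emerging from a collision}
Syst.~\eqref{rot} is invariant under $Z\mapsto\overline{Z(T-t)}$. This exchanges $X$ and $\overline X$ and preserves the energy, and our constructions apply equally to both equilibria. It is therefore enough to find solutions that start at a collision and separate immediately. This strategy, and a fixed point in norms weighted by powers of $t$, come from \cite{BFM}, where one perturbs a self-similar solution. We perturb the free evolution instead, which lets us choose the profile at the collision time.

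\begin{lemma}\label{lem:fix}
There is $\kappa>0$, depending only on $X$ and the circulations, with the following property. Let $Z_*\in X+H^1$ and $L(t)=X+S(t)(Z_*-X)$. Let $p(t,\sigma)\leq1$ and $\mu(t)>0$ be continuous functions such that, on $(0,T]\times\R$ and for some $c_1>0$,
$$d(L)\geq p\geq\max\big\{\mu(t),\,c_1\min(1,|\sigma|)\big\}.$$
Let $A,B$ be continuous on $[0,T]$ and positive on $(0,T]$. Assume that for $0<t\leq T$
\begin{gather}
\int_0^t\Big\|\frac{L-X}p\Big\|_{L^2}\leq A(t),\qquad\int_0^t\Big\|\frac{\ds L}{p^2}\Big\|_{L^2}\leq B(t),\label{AB}\\
A(t)B(t)\leq\kappa\mu(t)^2,\qquad\int_0^t\frac A{\mu^2}\leq\kappa A(t),\qquad\int_0^t\frac B{\mu^2}\leq\kappa B(t).\label{small}
\end{gather}
Then there is $Z\in X+C([0,T],H^1)$, with $Z(0)=Z_*$, that solves \eqref{rot} on $(0,T]$ and satisfies
$$d(Z)\geq p/2,\qquad\|Z-L\|_{L^\infty}\leq C\sqrt{AB},\qquad\F(Z(t))=\F(Z_*).$$
\end{lemma}

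\begin{proof}
Let $\mathcal B$ be the set of $w\in C([0,T],L^2)$ with $\|w(t)\|_{L^2}\leq RA(t)$ and $\|\ds w(t)\|_{L^2}\leq RB(t)$. It is complete for the distance $\sup_t\|w_1-w_2\|_{L^2}/A$. If $R^2\kappa\leq1/16$, every $w\in\mathcal B$ satisfies $\|w\|_{L^\infty}\leq R\sqrt{AB}\leq\mu/4$, so $d(L+w)\geq p/2$. Using $F(X)=0$, we get, with $C_0$ depending only on $X$ and the circulations,
$$|F(L+w)|\leq C_0\frac{|L-X|+|w|}p,\qquad|\ds F(L+w)|\leq C_0\frac{|\ds L|+|\ds w|}{p^2},$$
and $|F(L+w_1)-F(L+w_2)|\leq C_0|w_1-w_2|/p^2$.

Consider the map $w\mapsto-i\int_0^tS(t-s)F(L+w)\,ds$. By \eqref{AB} and \eqref{small}, its values and their derivatives are bounded in $L^2$ by $C_0(1+R\kappa)A$ and $C_0(1+R\kappa)B$. Its Lipschitz constant is at most $C_0\kappa$. With $R=2C_0$ and $\kappa$ small it is a contraction of $\mathcal B$. For the fixed point we have $F(L+w)\in L^1((0,T),H^1)$, hence $w\in C([0,T],H^1)$. We set $Z=L+w$.

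The energy is constant on $(0,T]$ by Lemma \ref{lem:local}. It tends to $\F(Z_*)$ as $t\to0$, since $Z(t)-Z_*\to0$ in $H^1$, while $|W(Z)|\leq C(1+|\ln|\sigma||)$ for $|\sigma|\leq1$ and $|W(Z)|\leq C|Z-X|^2$ for $|\sigma|\geq1$.
\end{proof}

The lower bound on $L$ will come from P\'olya's representation of concave functions as superpositions of tents.

\begin{lemma}\label{lem:concave}
Let $q:[0,\infty)\to[0,1]$ be continuous and concave, with $q(0)=0$ and $1-q(|\cdot|)\in H^1(\R)$. For an absolute constant $c_0>0$ and all $t\geq0$,
$$\re\big(e^{it\ds^2}q(|\cdot|)\big)(\sigma)\geq c_0\,q(|\sigma|+\sqrt t).$$
\end{lemma}

\begin{proof}
We have $q(s)=\int_0^\infty\min(s,r)\,d\pi(r)$, where $\pi=-q''\geq0$ and $\int r\,d\pi=1$. By superposition and scaling it suffices to treat $q(s)=\min(s,1)$. Then $q(|\sigma|)=\int(1-\cos\sigma\xi)\varphi(\xi)\,d\xi$, where $\varphi$ is the probability density proportional to $(1-\cos\xi)/\xi^2$. The left-hand side equals
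$$\int\big(1-\cos(\sigma\xi)\cos(t\xi^2)\big)\varphi(\xi)\,d\xi.$$
Since $1-\cos x\cos y\geq\frac14\max(1-\cos2x,1-\cos2y)$, it is at least $\frac14\max(q(2|\sigma|),G(t))$, where $G(t)=\int(1-\cos2t\xi^2)\varphi(\xi)\,d\xi$. The function $G$ is continuous and positive for $t>0$. By the Riemann--Lebesgue lemma it tends to $1$ at infinity. After the substitution $y=\sqrt t\,\xi$, the same lemma shows that $G(t)/\sqrt t$ has a positive limit at $0$. So $G(t)\geq c\min(1,\sqrt t)$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}
Eq.~\eqref{scalar} is Syst.~\eqref{rot} for two filaments with $\Gamma_j=1$, $X=(2\omega)^{-1/2}(1,-1)$ and $Z=\Phi X$, and then $\F(Z)=E_\omega(\Phi)/\omega$. The condition $Z_1+Z_2=0$ is preserved, because $Z_1+Z_2$ solves a linear equation. So the previous lemmas apply.

i) By Lemma \ref{lem:MM}, any $f$ with $E_\omega(f)=E_\omega(\Phi_0)<E_*$ satisfies $r_-\leq|f|\leq r_+$, where $0<r_-\leq r_+<\infty$ depend only on this energy. In this range $|f-1/\bar f|^2\leq Ca(|f|^2)$. Thus $\Phi_0X$ is admissible, and Lemma \ref{lem:local} gives the result.

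ii) Define $Q:[0,\infty)\to[0,1)$ by $\sqrt\omega\,s=\int_0^{Q(s)}a(r^2)^{-1/2}dr$. Then
$$Q'=\sqrt{\omega a(Q^2)},\qquad Q''=\omega(Q-1/Q)<0,\qquad E_\omega(Q(|\cdot|))=E_*.$$
Moreover $Q\to1$ exponentially at infinity, and $Q(s)/s\to\infty$ as $s\to0$. We apply Lemma \ref{lem:fix} to $Z_*=Q(|\sigma|)X$. We have $L=\ell X$ with $\ell=e^{it\ds^2}Q(|\cdot|)$. Write $\tau=\sqrt t\leq1$ and $I=(-1,1)$. By Lemma \ref{lem:concave} we can take $p=cQ(|\sigma|+\tau)$ and $\mu=cQ(\tau)$.

Outside $I$, $p$ is bounded below. On $I$ we have $p\geq c(|\sigma|+\tau)$, so $\|1/p\|_{L^2(I)}\leq C\tau^{-1/2}$. Since $L-X$ is bounded in $H^1$, we get $\|(L-X)/p\|_{L^2}\leq Ct^{-1/4}$.

For the derivative we use the measure $\pi=-Q''$, which satisfies $d\pi\leq C\,dr/r$ on $(0,1)$:
$$\ds\ell=\int_0^\infty e^{it\ds^2}\big(\mathbf 1_{(0,r)}-\mathbf 1_{(-r,0)}\big)\,d\pi(r).$$
The part $r\leq\tau$ has $L^2$ norm at most $\int_0^\tau\sqrt{2r}\,d\pi\leq C\tau^{1/2}$. Fresnel integrals over intervals are uniformly bounded, so the part $r>\tau$ has $L^\infty$ norm at most
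$$C\pi((\tau,\infty))=CQ'(\tau)\leq CQ(\tau)/\tau\leq C\mu/\tau.$$
Consequently
$$\Big\|\frac{\ds L}{p^2}\Big\|_{L^2}\leq C+C\tau^{1/2}\tau^{-2}+C\tau^{-1}\Big\|\frac1p\Big\|_{L^2(I)}\leq Ct^{-3/4}.$$
Thus \eqref{AB} holds with $A=Ct^{3/4}$ and $B=Ct^{1/4}$. Since $\mu(t)^2/t\to\infty$ as $t\to0$, condition \eqref{small} holds for $T$ small. Reversing time gives a solution in $1+H^1$, of energy $E_*$, that does not vanish on $[0,T)$ and equals $Q(|\sigma|)$ at time $T$. \qed

\subsection{Proof of Theorem \ref{thm:ground}}
We first check that the polygons with $N\leq4$ are ground states. For $N\leq3$ this follows from \eqref{exact}. For $N=4$, write $z_j=g+r\tilde z_j$ with $\sum\tilde z_j=0$ and $\sum|\tilde z_j|^2=4$. Then
$$W(z)=6|g|^2+6a(r^2)-2\ln\Big(\frac1{16}\prod_{j<k}|\tilde z_{jk}|\Big).$$
We can write
$$\tilde z=(v_1+v_2+v_3,\ v_1-v_2-v_3,\ -v_1+v_2-v_3,\ -v_1-v_2+v_3),$$
where the numbers $x_i=|v_i|^2$ have sum $1$. Expanding a Vandermonde determinant, we find
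$$\prod_{j<k}|\tilde z_{jk}|=64\prod_{i<l}|v_i^2-v_l^2|\leq64\sum_{i\neq l}x_i^2x_l=64\sum_ix_i^2(1-x_i)\leq16.$$
Hence $W\geq0$.

Now let $X$ be any ground state, and call $\int\sqrt{W(\gamma)}|\gamma'|_\Gamma$ the length of a path $\gamma$. We have $W(z)\geq1$ when $|z|$ is large or $d(z)$ is small. It follows that $\F_*>0$, and that paths of bounded length starting from $X$ stay in a bounded set.

Let $z$ lie in a fixed bounded set, with $d(z)=\delta\leq1/2$, say $|z_{12}|=\delta$. Set
$$z^s=z-(1-s)z_{12}\,e_1,\qquad e_1=(1,0,\dots,0),\quad0\leq s\leq1.$$
Then $|z^s_{12}|=s\delta$, and all other mutual distances are at least $\delta/2$. Hence
\begin{equation}\label{segment}
W(z^s)\leq C\ln\frac1{s\delta}.
\end{equation}
This segment joins $z$ to a collision and has length at most $C\delta\sqrt{\ln(1/\delta)}$. In particular $\F_*<\infty$.

i) Fix $t$ and $\sigma$. The restrictions of $Z(t,\cdot)$ to the two sides of $\sigma$ are paths from $X$ to $Z(t,\sigma)$, whose lengths add up to at most $\F(Z_0)$. So $Z$ is uniformly bounded. If $\delta=d(Z(t,\sigma))\leq1/2$, we extend both paths by the segment above and obtain
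$$\F_*\leq\F(Z_0)+C\delta\sqrt{\ln(1/\delta)}.$$
This bounds $d(Z)$ from below, and Lemma \ref{lem:local} concludes.

ii) Take a path $\gamma$ from $X$ to a collision, of length less than $\F_*/2+\eps/8$. For small $\delta$, stop it at the first point $z$ with $d(z)=\delta$, say $|z_{12}|=\delta$. Run through the stopped path with speed $|\gamma'|_\Gamma=\sqrt{W+\theta}$, where $\theta>0$. This takes a finite parameter interval, and the energy spent is at most $\int\sqrt{W+\theta}\,|d\gamma|_\Gamma$, which tends to the length as $\theta\to0$. Place one copy on each side of $[-2\delta,2\delta]$, where we put the constant value $z$. Extend by $X$ and mollify. We obtain $Y\in X+C_c^\infty$ without collision, equal to $z$ on $[-\delta,\delta]$, such that
$$\F(Y)\leq\F_*+\eps/2+C\delta\ln(1/\delta).$$
Define
\begin{equation}\label{cusp}
q_\delta(s)=\min(1,s/\delta)^{3/5}
\end{equation}
and $Z_*=Y-(1-q_\delta(|\sigma|))z_{12}\,e_1$. By \eqref{segment}, $\F(Z_*)\leq\F(Y)+C\delta\ln(1/\delta)$. We fix $\delta$ so small that $\F(Z_*)<\F_*+\eps$. From now on constants may depend on $Y$ and $\delta$.

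By \eqref{sqrt}, for $|\sigma|\leq\delta$,
$$L_{12}=z_{12}\,e^{it\Gamma_1\ds^2}q_\delta(|\cdot|)+O(\sqrt t).$$
Lemma \ref{lem:concave} gives $|L_{12}|\geq c(|\sigma|+\sqrt t)^{3/5}$ there, for small $t$. All other distances, and $|L_{12}|$ for $|\sigma|\geq\delta$, are bounded below at $t=0$, hence for small $t$. So we may take
$$p=c\min(1,|\sigma|+\sqrt t)^{3/5},\qquad\mu=ct^{3/10},\qquad A=B=Ct^{2/5}.$$
Condition \eqref{AB} holds because $L-X$ is bounded in $H^1$, and \eqref{small} holds for $T$ small. Lemma \ref{lem:fix} and time reversal complete the proof. \qed

\section{Proof of Theorem \ref{thm:unst}}\label{sec:unst}

\subsection{Instability}
We use the usual passage from linear to nonlinear instability, see \cite{GS}. To obtain a pointwise conclusion we carry it out in the Wiener algebra $\mathcal A$ of functions with integrable Fourier transform. Recall that $H^1\subset\mathcal A\subset L^\infty$.

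In the coordinates \eqref{coord}, Syst.~\eqref{rot} becomes, by \eqref{hess},
$$i\dt b_m+\ds^2b_m=\omega b_m-\beta_m\bar b_{-m}+R_m(b).$$
Here $R_m$ is a convergent power series in $\bar b$ starting at order two. So $\|R(b)\|_{\mathcal A}\leq C\|b\|_{\mathcal A}^2$ for small $b$. On the Fourier transform of $(b_m,\bar b_{-m})$, the linear flow acts by $e^{-itM}$, where
$$M=M_m(\xi)=\begin{pmatrix}\xi^2+\omega&-\beta_m\\ \beta_m&-\xi^2-\omega\end{pmatrix},\qquad M^2=-k^2I,\qquad k^2=\beta_m^2-(\xi^2+\omega)^2.$$
We have $\max_m|\beta_m|=\beta$, and $\beta>\omega$ since $N\geq8$. Thus $k^2\leq\lambda^2$, and
$$e^{-itM}=\cosh(tk)\,I-iM\frac{\sinh(tk)}k.$$
If $\xi^2+\omega\leq2\beta$, then $M$ is bounded and $|\sinh(tk)/k|\leq\sinh(t\lambda)/\lambda$. Otherwise $k$ is imaginary and $\|M\|\leq\sqrt3|k|$. In both cases $\|e^{-itM}\|\leq Ce^{\lambda t}$ for $t\geq0$.

Let $b^{\rm lin}$ be the linear evolution of $b(0)\in H^1$, and suppose that $\|b(0)\|_{\mathcal A}\leq2\alpha$. By Duhamel's formula, a continuity argument and Lemma \ref{lem:local}, there is $\theta_0>0$ such that the solution exists as long as $\alpha e^{\lambda t}\leq\theta_0$, with
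\begin{equation}\label{boot}
\|b(t)\|_{\mathcal A}\leq C\alpha e^{\lambda t},\qquad\|b(t)-b^{\rm lin}(t)\|_{\mathcal A}\leq C(\alpha e^{\lambda t})^2.
\end{equation}
In particular no perturbation of size $\eps$ in $H^1$ reaches a given size before time $\lambda^{-1}\ln(1/\eps)-C$.

Let $n=\lfloor N/2\rfloor$, so that $\beta_n=\beta$. As $|\omega-i\lambda|=\beta$, there is $v\in\C$ with $|v|=1$ and $i\lambda v=\omega v-\beta\bar v$. Then $e^{-itM_n(0)}(v,\bar v)=e^{\lambda t}(v,\bar v)$. Let $\chi$ be a real Schwartz function with $\hat\chi\geq0$ supported in $[-1,1]$ and $\chi(0)=1$. With $T$ as in the statement and $0<\theta\leq\theta_0$, set
$$b_n(0)=b_{-n}(0)=\alpha v\chi(\sigma/T),\qquad\alpha=\theta e^{-\lambda T},$$
and let the other coordinates vanish. Then $\|Z_0-X\|_{H^1}\leq C\alpha\sqrt T\leq\eps$ for small $\eps$. Duhamel's formula gives
$$\|e^{-iTM_n(\xi)}-e^{-iTM_n(0)}\|\leq CT\xi^2e^{\lambda T},$$
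and only $|\xi|\leq1/T$ occurs. So \eqref{boot} yields
$$|b_n(T,0)|\geq\theta(1-C/T)-C\theta^2\geq\theta/2,$$
once $\theta$ is fixed small enough and $\eps$ is small. Every configuration congruent to $X$ has $b_n=0$, since $n\notin\{0,N-2,N-1\}$. By compactness, some mutual distance of $Z(T,0)$ differs from that of $X$ by a fixed amount. This proves i).

\subsection{Collisions with negative energy}
The example combines dispersive focusing, in the spirit of \cite{BS}, with a region where $W<0$. Since $\beta>\omega$, the quadratic form in \eqref{hess} is indefinite. We can therefore fix $y\in\C^N$ with
$$|y|\leq\min\big(\eps/4,\,c_0d(X)/4\big),\qquad W(X+y)<0.$$
For $K\geq1$ and small $\delta$, let $0\leq\chi_\delta\leq1$ be smooth, supported in $[1,3+K/\delta]$ and equal to $1$ on $[2,2+K/\delta]$, with $\|\ds\chi_\delta\|_{H^1}\leq C$. With $q_\delta$ as in \eqref{cusp}, set
$$Z_*=q_\delta(|\sigma|)X+\chi_\delta(\sigma)y.$$
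Then $\F(Z_*)\leq C/\delta+KW(X+y)/(2\delta)$, with $C$ independent of $K$ and $\delta$. We fix $K$ so that this is negative. Then $\|Z_*-X\|_{H^1}\leq C\delta^{-1/2}$, where $C$ now depends on $K$.

Fix $\Lambda\geq1$ with $\sqrt{N/\Lambda}\leq\eps/4$, and let $T=\Lambda\delta^2$. By \eqref{sqrt},
$$L=\big(e^{it\ds^2}q_\delta(|\cdot|)\big)X+\chi_\delta y+O(\sqrt t)$$
uniformly in $\sigma$ and $\delta$. On $[0,T]$ we have $\sqrt t\leq\sqrt\Lambda\,\delta\,q_\delta(\sqrt t)$, and $q_\delta(|\sigma|)=1$ on the support of $\chi_\delta$. So for small $\delta$, Lemma \ref{lem:concave} allows the choice $p=cq_\delta(|\sigma|+\sqrt t)$ and $\mu=cq_\delta(\sqrt t)$, with $c$ independent of $\delta$. A direct integration gives
$$J(t):=\int_0^t\mu^{-2}\leq C\Lambda\delta^2\mu(t),\qquad0<t\leq T.$$
Condition \eqref{AB} holds with $A=B=C\delta^{-1/2}J$. Moreover $AB\leq C\Lambda^2\delta^3\mu^2$ and $\int_0^tA\mu^{-2}\leq AJ\leq C\Lambda\delta^2A$. So \eqref{small} holds for small $\delta$.

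Lemma \ref{lem:fix} provides a solution on $(0,T]$ that emerges from $Z_*$, has negative energy and satisfies $\|Z-L\|_{L^\infty}\leq C\Lambda\delta^{3/2}$. The dispersion inequality gives
$$\|e^{iT\ds^2}(1-q_\delta(|\cdot|))\|_{L^\infty}\leq\frac{2\delta}{\sqrt{4\pi T}}\leq\Lambda^{-1/2}.$$
Hence $\|Z(T)-X\|_{L^\infty}\leq\eps/2+o(1)$ as $\delta\to0$. For small $\delta$ this is at most $\eps$, and $T<\eps$. Reversing time proves ii). \qed

\end{document}
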